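\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\Int}{\mathop{\mathrm{Int}}\nolimits}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\SP}{{\sf SP}}
\let\wh=\widehat

\title{\bf Spherical coverings whose convex hulls\\ form a semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

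\begin{abstract}
Gichev proved that the convex hulls of the orbits of a compact linear
group form a semigroup under Minkowski addition exactly when the group
is polar and has a Coxeter group as its Weyl group. We remove the
group. Let a Euclidean space be covered by compact sets, each lying on
a sphere centered at the origin; neither smoothness nor disjointness
is assumed. The convex hulls of these sets form a semigroup if and
only if the sets are the fibers of a norm preserving submetry onto a
Weyl chamber of a finite Coxeter group. The main step shows that a
segment which is the base of a submetry of a unit sphere has length
$\pi/k$. This answers the one-dimensional case of a question of
Kapovitch and Lytchak.
\end{abstract}

\section{Introduction}

Let $\frv$ be a finite dimensional Euclidean space. A family $\cF$ of
nonempty compact subsets of $\frv$ will be called a {\it spherical
covering} if
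\begin{itemize}
\item[(A)] every point of $\frv$ belongs to some member of $\cF$;
\item[(B)] every member of $\cF$ lies on a sphere centered at the
origin (the set $\{0\}$ counts as a sphere).
\end{itemize}
The orbits of a compact group $G\subseteq\mathrm{O}(\frv)$ are the
model example. Write $\wh X$ for the convex hull of $X$, and $X+Y$ for
the Minkowski sum. We study the following property of $\cF$:
\begin{itemize}
\item[\SP:] for all $A,B\in\cF$ there is $D\in\cF$ such that
$\wh A+\wh B=\wh D$.
\end{itemize}
By a theorem of Gichev \cite[Theorem~1]{Gi}, the orbits of $G$ satisfy
\SP{} if and only if $G$ is polar and its Weyl group is a Coxeter
group. Here {\it polar} means that some linear subspace meets all the
orbits and is orthogonal to them, and a {\it Coxeter group} is a
finite orthogonal group generated by reflections. The orbit space of
such a group $G$ is a Weyl chamber. We show that the Coxeter group is
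produced by \SP{} alone, with no group action and no regularity of the
sets.

A surjection $f:X\to Y$ of metric spaces is a {\it submetry} if
$$\dist(x,f^{-1}(y))=\dist(f(x),y)\qquad(x\in X,\ y\in Y).$$
A {\it Weyl chamber} is a closed chamber $C$ of a Coxeter group $W$
acting in a Euclidean space $\fra$. The group $W$ may be
non-crystallographic, may have fixed vectors, and may be trivial. Let
$\mu:\fra\to C$ send $x$ to the unique point of $Wx\cap C$. This map
is a submetry, and it preserves the norm. Our main result is the
following.

\begin{theorem}\label{main}
A spherical covering of $\frv$ satisfies \SP{} if and only if it is
the family of fibers of a norm preserving submetry $\la:\frv\to C$
onto a Weyl chamber. In this case $c\mapsto\wh{\la^{-1}(c)}$ is an
isomorphism of $(C,+)$ onto the semigroup of convex hulls.
\end{theorem}

Every Coxeter group occurs, as $\la=\mu$ shows. Condition (B) cannot
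be omitted: the spheres of a non-Euclidean norm satisfy \SP{} but are
not equidistant. The theorem covers the isoparametric families,
homogeneous or not (see \cite{PT}). It also covers families whose
members are as singular as an arbitrary convex cone
(Example~\ref{moreau}).

Let us say that the image of a linear isometric embedding
$\si:\fra\to\frv$ is a {\it Cartan subspace} if $\la\circ\si=\mu$.

\begin{proposition}\label{cartan}
Let $\la:\frv\to C$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[\rm(1)] The correspondence $\la^{-1}(X)\mapsto\mu^{-1}(X)$,
$X\subseteq C$, is an isomorphism from the semigroup of convex unions
of fibers of $\la$ onto the semigroup of $W$-invariant convex subsets
of $\fra$.
\item[\rm(2)] If all fibers of $\la$ are topological manifolds, then
every point of $\frv$ lies in a Cartan subspace, and Cartan subspaces
are orthogonal to the fibers.
\end{itemize}
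\end{proposition}

For orbits, Theorem~\ref{main} and part (2) give back Gichev's
theorem, and part (1) is \cite[Proposition~1]{Gi} in the Coxeter case.
That the correspondence in (1) is a bijection on closed convex sets is
also a special case of a result of Mendes \cite{Me}. The hypothesis in
(2) cannot be dropped (Example~\ref{glue}). We have not been able to
decide whether at least one Cartan subspace always exists.

It is elementary that \SP{} yields a submetry onto some convex cone.
The difficulty is to show that the dihedral angles of this cone are of
the form $\pi/k$. This reduces to Theorem~\ref{segment}: if a unit
sphere admits a submetry onto $[0,\ell]$, then $\pi/\ell$ is an
integer. When the fibers are manifolds this is immediate, because a
great circle normal to one fiber stays normal to all of them. In
general a great circle may cease to be normal. Kapovitch and Lytchak
\cite[Question~1.10]{KL} asked whether each base of a submetry of a
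sphere is also the base of such a submetry with manifold fibers, and
singled out one-dimensional bases as a nontrivial case.
Corollary~\ref{dimone} settles that case. For the two-dimensional
sphere it follows from the classification by Sukhorebska \cite{Su}.
Lytchak and Wilking \cite[Section~1.5.2]{LW} expect the base of a
submetry to be an orbifold whenever O'Neill's inequality is an
equality; Theorem~\ref{main} confirms this for submetries of $\frv$
onto convex cones which preserve the norm. Our proof adapts an idea
from M\"unzner's work on isoparametric hypersurfaces \cite{Mu}: focal
distances are symmetric about a focal point, since the shape operator
there is linear in the normal vector. In our setting only a half
circle of normal vectors is available, and derivatives exist only
almost everywhere.

Norm preserving submetries onto convex cones appear in optimization
under the name of Fan--Theobald--von Neumann systems \cite{GJ}. Part of
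their theory assumes the existence of a so-called reduced system.
Larotonda and Tam \cite{LT} recently deduced from \cite{Gi} that it
exists for the systems defined by compact groups.
Corollary~\ref{ftvn} gives it for all finite dimensional systems.
Minkowski sums of polytopes inscribed in a sphere, and their relation
to reflections, were studied by Manecke and Sanyal \cite{MS}.

We use the following notation: $\bbR^+=[0,\infty)$, and for a compact
set $X\subseteq\frv$ and $v\in\frv$,
$$H_X(v)=\max_{x\in X}\scal{v}{x},\qquad
P_v(X)=\{x\in X:\ \scal vx=H_X(v)\}.$$
Both $H_X$ and $P_v(X)$ are additive in $X$. If $A$ lies on a sphere
centered at the origin, then $|A|$ denotes the radius of this sphere.
Such a compact set $A$ is the set of extreme points of $\wh A$, and
$P_a(\wh A)=\{a\}$ for $a\in A$. For a map $\la:\frv\to C$ we put
$L_c=\la^{-1}(c)$. Expanding $|v-u|^2$ for $u\in L_c$, we see that a
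norm preserving surjection $\la$ with compact fibers is a submetry if
and only if
\begin{equation}\label{supp}
H_{L_c}(v)=\scal{\la(v)}{c}\qquad(v\in\frv,\ c\in C).
\end{equation}

\section{Preparatory material}

\begin{lemma}\label{const}
Let a spherical covering $\cF$ satisfy \SP{}, and let $A,B\in\cF$.
Then $H_B$ is constant on $A$, and its value there equals the value of
$H_A$ on $B$.
\end{lemma}
\begin{proof}
Let $\wh A+\wh B=\wh D$ with $D\in\cF$, and let $a\in A$. Then
$P_a(\wh D)=a+P_a(\wh B)$. Take an extreme point $b$ of $P_a(\wh B)$.
It is extreme in $\wh B$, and $a+b$ is extreme in $\wh D$. Hence
$b\in B$, $a+b\in D$, and
$$H_B(a)=\scal ab=\tfrac12\left(|D|^2-|A|^2-|B|^2\right).$$
The right-hand side does not depend on $a$ and is symmetric in $A,B$.
\end{proof}

\begin{lemma}\label{cone}
A spherical covering $\cF$ satisfies \SP{} if and only if it is the
family of fibers of a norm preserving submetry $\la:\frv\to C$, where
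$C$ is a closed convex cone with nonempty interior in a finite
dimensional Euclidean space $\fra$. In this case
\begin{equation}\label{add}
\wh L_c+\wh L_d=\wh L_{c+d},\qquad t\wh L_c=\wh L_{tc}
\qquad(c,d\in C,\ t\geq0).
\end{equation}
\end{lemma}
\begin{proof}
If $\la$ exists, then (\ref{supp}) implies (\ref{add}), and hence
\SP{}.

Conversely, assume \SP{}, and let $\fra$ be the linear span of the
functions $H_A$, $A\in\cF$. By Lemma~\ref{const}, each $h\in\fra$ has
a constant value $h(A)$ on each $A\in\cF$, and $H_B(A)=H_A(B)$.
Therefore $\scal{H_A}{h}=h(A)$ defines a symmetric bilinear form on
$\fra$. Since $H_A(A)=|A|^2$, for $a\in A$ we get
\begin{equation}\label{dis}
\dist(a,B)^2=|A|^2-2H_B(a)+|B|^2=\scal{H_A-H_B}{H_A-H_B}.
\end{equation}
We have $\{0\}\in\cF$ and $H_{\{0\}}=0$. Thus, by \SP{}, every integer
combination of the functions $H_A$ is a difference of two of them. So
the form is nonnegative on integer combinations, hence on rational and
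on real ones. If $\scal hh=0$, then $h(A)=\scal{H_A}{h}=0$ for all $A$
by the Cauchy--Schwarz inequality, and $h=0$. The form is therefore an
inner product.

By (\ref{dis}), two members of $\cF$ with a common point have the same
support function, so they coincide. Put $\la(a)=H_A$ for $a\in A$, and
$C=\la(\frv)$. Then $\la$ preserves the norm, its fibers are the
members of $\cF$, and it is a submetry by (\ref{dis}). The identity
$\scal{\la(v)}{h}=h(v)$ shows that $\la$ is positively homogeneous.
Together with \SP{}, this makes $C$ a convex cone.

Let $c_1,\dots,c_m\in C$ and $v\in L_{c_1+\dots+c_m}$. By (\ref{add}),
$v=\sum v_i$ with $v_i\in\wh L_{c_i}$. By (\ref{supp}),
$\scal{v_i}{v_j}\leq\scal{c_i}{c_j}$ for all $i,j$. The sums of the
two sides over $i,j$ both equal $|v|^2$, so the two Gram matrices
coincide. Hence $\dim\fra\leq\dim\frv$. The cone $C$ spans $\fra$, and
it is closed because $\la$ is continuous and preserves the norm.
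\end{proof}

For $\la$ as in Lemma~\ref{cone}, a {\it lift} of $C$ is a linear
isometric embedding $\si:\fra\to\frv$ such that $\la(\si c)=c$ for all
$c\in C$.

\begin{lemma}\label{lift}
Every $v\in\frv$ lies in $\si C$ for some lift $\si$. If
$\la(v)\in\Int C$, then $\si$ can be chosen so that
$P_v(\wh L_d)=\{\si d\}$ for all $d\in C$.
\end{lemma}
\begin{proof}
Let $c=\la(v)\in\Int C$ and $d\in C$. For small $t>0$ we have
$\wh L_c=t\wh L_d+\wh L_{c-td}$. Since $P_v(\wh L_c)=\{v\}$, the set
$P_v(\wh L_d)$ is a single point $\si d\in L_d$. By (\ref{add}), $\si$
extends to a linear map on $\fra$. It preserves the norm on $C$, so it
is isometric, and $\si c=v$. Since $\la$ is a submetry,
$\la^{-1}(\Int C)$ is dense in $\frv$. The set of lifts is compact,
and the first assertion follows.
\end{proof}

The next proposition lists the known results used in Section~4. Items
(i)--(iii) are taken from \cite[Theorems~1.3, 1.4, 1.9]{KL}. Item (iv)
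is the classical theorem on Coxeter polyhedra \cite[Chapter~5]{VS}.

\begin{proposition}\label{facts}
Consider a submetry from a Riemannian manifold onto a metric space
$Y$. Let $\Sigma_y$ be the space of directions of $Y$ at $y\in Y$.
\begin{itemize}
\item[\rm(i)] There is $r=r(y)>0$ such that a shortest path of length
$r$ starts at $y$ in every direction from $\Sigma_y$.
\item[\rm(ii)] If $\Sigma_y\neq\emptyset$, then some unit sphere
admits a submetry onto $\Sigma_y$.
\item[\rm(iii)] If all fibers are topological manifolds, then they are
$C^{1,1}$ submanifolds.
\end{itemize}
Furthermore,
\begin{itemize}
\item[\rm(iv)] a convex polyhedral cone with nonempty interior, whose
dihedral angles at all faces of codimension two are of the form
$\pi/k$ with integer $k$, is a Weyl chamber of the group generated by
the reflections in its facets.
\end{itemize}
\end{proposition}

\section{Submetries of spheres onto segments}

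Let $S$ be the unit sphere in $\bbR^{n+1}$ with the angular metric,
and let $f:S\to[0,\ell]$, $\ell>0$, be a submetry. Then $n\geq1$ and
$\ell\leq\pi$. We want to prove that $\pi/\ell$ is an integer, so we
assume $\ell<\pi$ throughout. Put $Z=f^{-1}(0)$ and $Z'=f^{-1}(\ell)$.
Then
$$f(p)=\dist(p,Z)=\ell-\dist(p,Z').$$
We identify a pair $(a,b)\in\bbR^{n+1}\times\bbR^{n+1}$ with the curve
$t\mapsto a\cos t+b\sin t$, $t\in\bbR$. Let $\Lambda$ be the compact
set of all $\ga=(a,b)$ such that $a,b$ are orthonormal and
$$f(\ga(t))=t\qquad(0\leq t\leq\ell).$$
If $\ga=(a,b)\in\Lambda$ and $z\in Z$, then
$\scal{z}{\ga(\ell)}\leq\cos\ell$. As
$1-\scal za=\frac12|z-a|^2$, this gives
\begin{equation}\label{reach}
\scal{b}{z-a}\leq\kappa|z-a|^2,\qquad\kappa=\tfrac12|\cot\ell|.
\end{equation}
The next two lemmas belong to the standard theory of sets of positive
reach (cf.\ \cite{Fe,KL}); we include the proofs.

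\begin{lemma}\label{bilip}
The set $\Lambda$ has the following properties.
\begin{itemize}
\item[\rm(1)] Each $p\in S$ equals $\ga(f(p))$ for some
$\ga\in\Lambda$. One can prescribe $\ga(0)$ to be any point of $Z$
nearest to $p$.
\item[\rm(2)] The map $(\ga,t)\mapsto\ga(t)$ is a locally
bi-Lipschitz bijection of $\Lambda\times(0,\ell)$ onto
$f^{-1}((0,\ell))$.
\item[\rm(3)] $\Lambda$ is bi-Lipschitz equivalent to a compact $C^1$
manifold of dimension $n-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Join $p$ by shortest arcs to nearest points of $Z$ and $Z'$. The
resulting path has length $\ell=\dist(Z,Z')$, so it is an arc of a
great circle. This proves (1).

Let $\ga_1,\ga_2\in\Lambda$ and $u=\ga_1-\ga_2$. We have
$\scal{\ga_i(0)}{\ga_j(\ell)}\leq\cos\ell$, with equality for $i=j$.
Hence $\scal{u(0)}{u(\ell)}\geq0$. Since
$u(t)\sin\ell=u(0)\sin(\ell-t)+u(\ell)\sin t$, for $0<t<\ell$ we get
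$$|u(t)|^2\sin^2\ell\geq|u(0)|^2\sin^2(\ell-t)+|u(\ell)|^2\sin^2t.$$
The map $u\mapsto(u(0),u(\ell))$ is a linear isomorphism, and
$t=f(\ga(t))$ is a Lipschitz function of $\ga(t)$. This proves (2).

Let $p=\ga(t)$ with $0<t<\ell$. The function $f$ lies between
$\ell-\dist(\cdot,\ga(\ell))$ and $\dist(\cdot,\ga(0))$. Both are
smooth near $p$ and agree with $f$ at $p$. Thus $f$ is differentiable
at $p$ with gradient $\ga'(t)$, which is continuous in $p$ by (2).
Therefore $f^{-1}(\ell/2)$ is a $C^1$ hypersurface, and (3) follows
from (2).
\end{proof}

For $a\in Z$, put
$$N_a=\{sb:\ s\geq0,\ (a,b)\in\Lambda\}\subseteq a^\bot,\qquad
E_a=N_a\cap(-N_a).$$

\begin{lemma}\label{line}
$N_a$ is a closed convex cone, and $E_a\neq\{0\}$.
\end{lemma}
\begin{proof}
The cone $N_a$ is closed since $\Lambda$ is compact. The set
$\{v:\ \scal va=H_Z(v)\}$ is a convex cone. Its unit vectors are the
points of $S$ for which $a$ is a nearest point of $Z$. By
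Lemma~\ref{bilip},~(1), these are the points $\ga(t)$ with
$\ga\in\Lambda$, $\ga(0)=a$, $0\leq t\leq\ell$. So $N_a$ is the
orthogonal projection of this cone to $a^\bot$, and it is convex and
nonzero.

Let $w\perp a$ be a unit vector, and let $p=a\cos t+w\sin t$ with
small $t>0$. Write $p=a'\cos r+b'\sin r$, where $(a',b')\in\Lambda$
and $r=f(p)\leq t$. Then $|a'-a|\leq2t$, and (\ref{reach}) gives
$$\scal{b'}{p-a}=\sin r-\scal{b'}{a-a'}\geq-4\kappa t^2.$$
Dividing by $t$ and letting $t\to0$ along a subsequence, we find a
unit vector $b\in N_a$ with $\scal bw\geq0$. Thus no linear function
is negative on all of $N_a\setminus\{0\}$. Hence $N_a$ contains a
line.
\end{proof}

The dimension of $E_a$ may vary with $a$. The following substitute for
continuity will be enough.

\begin{lemma}\label{select}
There is a countable set $\cE$ of Lipschitz maps
$\bbR^{n+1}\to\bbR^{n+1}$ with this property: for every $a\in Z$ there
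is $e\in\cE$ such that $e(a)$ is a unit vector of $E_a$.
\end{lemma}
\begin{proof}
For an integer $m\geq1$, let $Z_m$ be the set of $a\in Z$ satisfying
the following condition: whenever $0<\delta\leq1/m$ and
$v\perp E_a+\bbR a$, there is $z\in Z$ with
\begin{equation}\label{fat}
|z-a|\leq\delta,\qquad|\scal{v}{z-a}|\geq\delta|v|/m.
\end{equation}

We claim that the sets $Z_m$ cover $Z$. Suppose that $a\in Z$ lies in
none of them. Then there are $\delta_m\leq1/m$ and unit vectors
$v_m\perp E_a+\bbR a$ such that $|\scal{v_m}{z-a}|<\delta_m/m$ for all
$z\in Z$ with $|z-a|\leq\delta_m$. Pass to a subsequence such that
$v_m\to v$. Put $t_m=\delta_m/2$ and write
$$p_m=a\cos t_m+v_m\sin t_m=a_m\cos r_m+b_m\sin r_m,$$
where $(a_m,b_m)\in\Lambda$ and $r_m=f(p_m)\leq t_m$. Then
$|a_m-a|\leq\delta_m$. Also $\scal{p_m}{a_m-a}\geq0$, because $a_m$ is
a point of $Z$ nearest to $p_m$. Hence
$$\tfrac12|a_m-a|^2\cos t_m\leq\scal{v_m}{a_m-a}\sin t_m\leq2t_m^2/m,$$
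and $|a_m-a|=o(t_m)$. It follows that $p_m-a_m=t_mv+o(t_m)$. On the
other hand, $p_m-a_m=r_mb_m+O(r_m^2)$. So $b_m\to v$ and $v\in N_a$.
The same argument for $-v_m$ gives $-v\in N_a$. This is impossible,
since $v$ is a unit vector orthogonal to $E_a$. The claim is proved.

Let $\Pi_a$ be the orthogonal projection onto $E_a$. We show that
$\Pi_a$ is a Lipschitz function of $a\in Z_m$. It suffices to consider
$a,a'\in Z_m$ with $0<\delta=|a-a'|\leq1/m$. Decompose a unit vector
$x\in E_{a'}$ as
$$x=\Pi_ax+\scal xa a+v,\qquad v\perp E_a+\bbR a,$$
and choose $z$ as in (\ref{fat}). Note that
$|\scal xa|=|\scal{x}{a-a'}|\leq\delta$ and
$|\scal{a}{z-a}|\leq\delta^2/2$. Applying (\ref{reach}) to $\pm x$ at
$a'$ and to $\pm\Pi_ax$ at $a$, we get
\begin{gather*}
|\scal{x}{z-a}|\leq|\scal{x}{z-a'}|+|\scal{x}{a-a'}|\leq5\kappa\delta^2,\\
|\scal{\Pi_ax}{z-a}|\leq\kappa\delta^2.
\end{gather*}
Therefore $\delta|v|/m\leq(6\kappa+1)\delta^2$, and
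$\|(1-\Pi_a)\Pi_{a'}\|\leq(6\kappa m+m+1)\delta$. The same bound holds
with $a,a'$ interchanged. Since
$\Pi_a-\Pi_{a'}=\Pi_a(1-\Pi_{a'})-(1-\Pi_a)\Pi_{a'}$, the Lipschitz
estimate follows.

By Lemma~\ref{line}, the trace of $\Pi_a$ is at least $1$. So for each
$a$ some standard basis vector $x_i$ satisfies
$|\Pi_ax_i|^2\geq1/(n+1)$. On the part of $Z_m$ where this holds for a
fixed $i$, the map $a\mapsto\Pi_ax_i/|\Pi_ax_i|$ is Lipschitz. Extend
each of these maps to a Lipschitz map on $\bbR^{n+1}$.
\end{proof}

We equip $\Lambda$ with the $(n-1)$-dimensional Hausdorff measure,
which is finite and nonzero. For $\ga\in B\subseteq\Lambda$, let
$T_\ga B$ be the set of limits $u=\lim(\ga_k-\ga)/\varepsilon_k$, where
$\ga_k\in B$ and $\varepsilon_k\to+0$. Call $\ga$ {\it smooth} if
$T_\ga\Lambda$ is a linear space of dimension $n-1$. Rademacher's
theorem and Lebesgue's density theorem, applied in bi-Lipschitz
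charts, give the following facts.
\begin{itemize}
\item Almost all points are smooth, and $T_\ga\Lambda$ is a Borel
function of $\ga$ on a Borel set of full measure.
\item If $B$ is a Borel set, then $T_\ga B=T_\ga\Lambda$ for almost all
$\ga\in B$.
\item A Lipschitz map $h$ on $\Lambda$ is differentiable at almost all
$\ga$: for sequences as above,
$\lim(h(\ga_k)-h(\ga))/\varepsilon_k$ exists and is a linear function
of $u$.
\end{itemize}
For a smooth point $\ga=(a,b)$ and a basis $u_1,\dots,u_{n-1}$ of
$T_\ga\Lambda$, define the set of {\it focal times}
$$\Theta(\ga)=\{t\in\bbR:\ \det(a,b,u_1(t),\dots,u_{n-1}(t))=0\}.$$
It does not depend on the basis.

\begin{lemma}\label{focal}
The set $\Theta(\ga)$ is invariant under translation by $\pi$, does
not meet $(0,\ell)$, and has no accumulation points.
\end{lemma}
\begin{proof}
The first assertion holds because $u_i(t+\pi)=-u_i(t)$. Let
$0<t<\ell$. By Lemma~\ref{bilip},~(2), the linear map
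$(u,\tau)\mapsto u(t)+\tau\ga'(t)$ is injective on
$T_\ga\Lambda\times\bbR$, and its values are orthogonal to $\ga(t)$.
The vectors $\ga(t),\ga'(t)$ span the same plane as $a,b$, so
$t\notin\Theta(\ga)$. Thus the determinant is a nonzero trigonometric
polynomial.
\end{proof}

The next lemma is the central step. It concerns the great circles
which cease to be normal to the fibers when they cross $Z$.

\begin{lemma}\label{symm}
Fix $\theta\in\bbR$. For almost all $\ga=(a,b)\in\Lambda$ such that
$(a,-b)\notin\Lambda$, we have $0\in\Theta(\ga)$ and
$$\theta\in\Theta(\ga)\ \Longrightarrow\ -\theta\in\Theta(\ga).$$
\end{lemma}
\begin{proof}
For $e\in\cE$, consider the Borel set
$$B=\{(a,b)\in\Lambda:\ (a,e(a))\in\Lambda,\ (a,-e(a))\in\Lambda,\
b\neq\pm e(a)\}.$$
By Lemma~\ref{select}, these countably many sets cover all the points
in question. So it suffices to prove the conclusion almost everywhere
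in one of them. For $\ga=(a,b)\in B$ and $s\in\bbR$, put
$$\Psi_s\ga=\Bigl(a,\frac{b(s)}{|b(s)|}\Bigr),\qquad b(s)=b+se(a).$$
Since $N_a$ is a convex cone containing $\pm e(a)$, this defines a
locally Lipschitz map $\Psi_s:B\to B$. The curves $s\mapsto\Psi_s\ga$
are injectively parametrized open half circles, and they partition
$B$. If $|s|<1$, then $\Psi_s$ maps each half circle onto itself.

The velocity of the half circle at $\ga$ is a nonzero element of
$T_\ga\Lambda$ which, regarded as a curve, vanishes at $t=0$. Hence
$0\in\Theta(\ga)$ at all smooth points of $B$. If $\sin\theta=0$, the
implication follows from periodicity, so let $\sin\theta\neq0$.

Choose a Borel set $B'\subseteq B$ of full measure in $B$, consisting
of smooth points, on which $T_\ga\Lambda$ is Borel,
$T_\ga B=T_\ga\Lambda$, and the map $(a,b)\mapsto e(a)$ is
differentiable. We must show that the Borel set
$$X=\{\ga\in B':\ \theta\in\Theta(\ga),\ -\theta\notin\Theta(\ga)\}$$
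has measure zero.

Let $\ga=(a,b)\in X$. Let $u_i=(a_i,b_i)$, $1\leq i\leq n-1$, be a
basis of $T_\ga\Lambda$, and let $e_i$ be the derivative of $e(a)$
along $u_i$. Introduce the polynomial
$$R(s,\rho)=\det\bigl(a,\ b(s),\ \rho a_1+b_1+se_1,\ \dots,\
\rho a_{n-1}+b_{n-1}+se_{n-1}\bigr).$$
Since $u_i\in T_\ga B$, we may differentiate $\Psi_s$ along $u_i$. We
find that, for every $s$, the set $T_{\Psi_s\ga}\Lambda$ contains
vectors of the form
$$\Bigl(a_i,\ \frac{b_i+se_i}{|b(s)|}+c_i\,b(s)\Bigr),\qquad c_i\in\bbR.$$
If $\Psi_s\ga\in X$, then $\theta$ is a focal time for $\Psi_s\ga$. So
the values of these $n-1$ vectors at $t=\theta$, together with $a$ and
$b(s)$, are linearly dependent. This means that
\begin{equation}\label{root}
R\bigl(s,\sqrt{q(s)}\cot\theta\bigr)=0,\qquad
q(s)=|b(s)|^2=s^2+2s\scal{b}{e(a)}+1.
\end{equation}
Separating the even and odd powers of $\rho$, we can write
$$R\bigl(s,\pm\sqrt{q(s)}\cot\theta\bigr)=R_0(s)\pm\sqrt{q(s)}\,R_1(s)$$
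with polynomials $R_0,R_1$. Suppose that (\ref{root}) holds for
infinitely many $s$. Then $R_0^2=qR_1^2$ identically. The complex
roots of $q$ are simple, because $b\neq\pm e(a)$. Hence $R_0=R_1=0$.
In particular $R(0,-\cot\theta)=0$, that is, $-\theta\in\Theta(\ga)$.
This contradicts $\ga\in X$.

Thus $X$ meets each half circle in a finite set. By Fubini's theorem,
the set $\{(\ga,s)\in B\times(-1,1):\ \Psi_s\ga\in X\}$ is null, and so
$\Psi_s^{-1}(X)$ is null for some $s\in(-1,1)$. Its image under the
locally Lipschitz surjection $\Psi_s$ is $X$. Therefore $X$ is null.
\end{proof}

\begin{theorem}\label{segment}
If a unit sphere admits a submetry onto $[0,\ell]$, where $\ell>0$,
then $\pi/\ell$ is an integer.
\end{theorem}
\begin{proof}
We keep the notation above. Let $\Gamma$ be the group of isometries of
$\bbR$ generated by the reflections in $0$ and in $\ell$. Let
$\varphi:\bbR\to[0,\ell]$ be the $\Gamma$-invariant map which is the
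identity on $[0,\ell]$. For $w\in\Gamma$, the map $u\mapsto u\circ w$
is a linear isometry of $\bbR^{n+1}\times\bbR^{n+1}$. For
$\ga\in\Lambda$, we have $\ga\circ w\in\Lambda$ if and only if
$f\circ\ga=\varphi$ on the segment $w([0,\ell])$.

Put $\Lambda_w=\{\ga\in\Lambda:\ \ga\circ w\in\Lambda\}$. For almost
all $\ga\in\Lambda_w$, both $\ga$ and $\ga\circ w$ are smooth and
$T_\ga\Lambda_w=T_\ga\Lambda$. Then $u\mapsto u\circ w$ maps
$T_\ga\Lambda$ into, and hence onto, $T_{\ga\circ w}\Lambda$.
Consequently,
\begin{equation}\label{trans}
\Theta(\ga)=w\bigl(\Theta(\ga\circ w)\bigr).
\end{equation}
Apply Lemma~\ref{symm} for all $\theta\in\ell\bbZ$, both to $f$ and to
the submetry $\ell-f$. We see that almost every $\eta\in\Lambda$ has
the following property:
\begin{itemize}
\item[$(*)$] if $r$ is the reflection in a point $\tau\in\{0,\ell\}$
and $\eta\circ r\notin\Lambda$, then $\Theta(\eta)\cap\ell\bbZ$
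contains $\tau$ and is invariant under $r$.
\end{itemize}
Since $\Gamma$ is countable, we can fix $\ga\in\Lambda$ such that, for
every $w$ with $\ga\in\Lambda_w$, the point $\ga\circ w$ is smooth,
satisfies $(*)$, and (\ref{trans}) holds. Write $\Theta=\Theta(\ga)$.
Let $I\supseteq[0,\ell]$ be the largest interval which is a union of
segments $w([0,\ell])$ and on which $f\circ\ga=\varphi$.

If $I$ is unbounded, then it contains $t$ and $t+2\pi$ for some
$t\in2\ell\bbZ$. Since $\ga$ is $2\pi$-periodic,
$\varphi(t+2\pi)=\varphi(t)=0$. Hence $\pi\in\ell\bbZ$.

Let $I=[\al,\beta]$ be bounded; then $\al,\beta\in\ell\bbZ$. By
(\ref{trans}) and Lemma~\ref{focal},
\begin{equation}\label{inside}
\Theta\cap I\subseteq\ell\bbZ.
\end{equation}
Now apply $(*)$ and (\ref{trans}) to the two end segments of $I$. By
the maximality of $I$, the set $\Theta\cap\ell\bbZ$ contains $\al$ and
$\beta$ and is invariant under the reflections in these points. So it
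contains $\al+(\beta-\al)\bbZ$. By Lemma~\ref{focal},
$$\Theta\supseteq\al+(\beta-\al)\bbZ+\pi\bbZ,$$
and the group $(\beta-\al)\bbZ+\pi\bbZ$ is discrete. It therefore
equals $\delta\bbZ$ with $0<\delta\leq\beta-\al$. Then
$\al+\delta\in\Theta\cap I$, and (\ref{inside}) gives
$\delta\in\ell\bbZ$. Finally, $\pi\in\delta\bbZ\subseteq\ell\bbZ$.
\end{proof}

\begin{corollary}\label{dimone}
A segment or a circle which is the base of a submetry of a unit sphere
is isometric to the quotient of the unit circle by a finite group of
isometries.
\end{corollary}
\begin{proof}
A circle of length $2\ell$ admits a submetry onto $[0,\ell]$, and a
composition of submetries is a submetry. So the base is a segment of
length $\pi/k$ or a circle of length $2\pi/k$. These are the quotients
of the unit circle by a dihedral and by a cyclic group, respectively.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
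By Lemma~\ref{cone}, it remains to prove the following: if a closed
convex cone $C$ with nonempty interior in $\fra$ is the base of a
submetry of $\frv$, then $C$ is a Weyl chamber. For $y\in C$, the space
of directions $\Sigma_y$ is the set of unit vectors in the closure
$T_y$ of $\bbR^+(C-y)$, with the angular metric.

By Proposition~\ref{facts},~(i), $C$ coincides with $y+T_y$ near $y$.
Let $Q$ be the intersection of $C$ with a cube centered at the origin.
Near each of its points $y$, the set $Q$ coincides with a cone with
vertex $y$. So a point $y'\neq y$ of $Q$ close to $y$ is the midpoint
of $y$ and $2y'-y\in Q$. Hence the extreme points of $Q$ do not
accumulate, $Q$ is a polytope, and the cone $C=\bbR^+Q$ is polyhedral.

Let $y$ be a relatively interior point of a face of codimension two.
Then $T_y$ is the orthogonal product of a linear space $U$ and a plane
sector, whose angle $\ell$ is the dihedral angle at this face. Let
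$J\subseteq\Sigma_y$ be the arc of unit vectors of this sector. By
Proposition~\ref{facts},~(ii), there is a submetry $g:S\to\Sigma_y$ of
a unit sphere. If $u\in U$ is a unit vector, then the fibers of $g$
over $u$ and $-u$ are at distance $\pi$. Hence they are single
antipodal points $p_u$ and $-p_u$. We have
$\dist(g(p),u)=\dist(p,p_u)$, so $g(p)\perp u$ if and only if
$p\perp p_u$. Thus $g^{-1}(J)$ is the great subsphere orthogonal to all
the points $p_u$. The restriction of $g$ to it is a submetry onto $J$.
By Theorem~\ref{segment}, $\ell=\pi/k$ for an integer $k$. It remains
to apply Proposition~\ref{facts},~(iv).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cartan}]
(1) For $c,d\in C$, write $d\preceq c$ if $\scal dx\leq\scal cx$ for
all $x\in C$. By (\ref{supp}), $v\in\wh L_c$ if and only if
$\scal vu\leq\scal{\la(u)}{c}$ for all $u\in\frv$. Maximizing over $u$
in each fiber, we get
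$$\wh L_c=\la^{-1}\{d\in C:\ d\preceq c\}.$$
Together with (\ref{add}), this shows that $\la^{-1}(X)$ is convex if
and only if $X$ is convex and the conditions $d\in C$,
$d\preceq c\in X$ imply $d\in X$. For two such sets,
$$\la^{-1}(X)+\la^{-1}(X')=\bigcup_{c\in X,\,c'\in X'}\wh L_{c+c'}
=\la^{-1}\{d\in C:\ d\preceq c\text{ for some }c\in X+X'\}.$$
These descriptions involve only the cone $C$. They apply equally to the
submetry $\mu$, and (1) follows.

(2) By Proposition~\ref{facts},~(iii), the fibers are compact
$C^{1,1}$ submanifolds. Let $\si$ be a lift and $c\in C$. By
(\ref{supp}), each function $\scal{\si d}{\cdot}$, $d\in C$, attains
its maximum on $L_c$ at $\si c$. Hence
\begin{equation}\label{orth}
\si\fra\perp T_{\si c}L_c.
\end{equation}

Let $\Phi$ be a facet of $C$ with inner unit normal $\al$, and let $s$
be the reflection in $\al^\bot$. We claim that $\si\circ s$ is a lift.
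Take $c$ in the relative interior of $\Phi$ and put $v=\si(c-t\al)$.
By (\ref{orth}) and the $C^{1,1}$ regularity of $L_c$, for small $t>0$
the point $\si c$ is nearest to $v$ in $L_c$. Therefore
$|\la(v)-c|=t$ and $\scal{\la(v)}{c}=\scal{v}{\si c}=\scal cc$. For
$d\in\Phi$, (\ref{supp}) gives
$$\scal{\la(v)}{d}\geq\scal{v}{\si d}=\scal cd.$$
Equality holds at the relatively interior point $d=c$, hence on all of
$\Phi$. So $\la(v)-c$ is a multiple of $\al$, and
$\la(v)=c+t\al\in\Int C$ for small $t$. Let $\si'$ be the lift given
for $v$ by the second part of Lemma~\ref{lift}. The equality just
proved says that $\si d\in P_v(\wh L_d)$ for $d\in\Phi$. Thus
$\si'=\si$ on $\al^\bot$. Since $\si'(c+t\al)=v$, we also have
$\si'\al=-\si\al$. Hence $\si'=\si\circ s$, as claimed.

The reflections in the facets generate $W$, so $\si\circ w$ is a lift
for each $w\in W$. This means that $\la\circ\si=\mu$. By
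Lemma~\ref{lift}, every point lies in a Cartan subspace. Orthogonality
follows from (\ref{orth}), applied to the lifts $\si\circ w$.
\end{proof}

Suppose that $\cF$ consists of the orbits of a compact group $G$ and
satisfies \SP{}. Then part (2) shows that $G$ is polar. The orbits of
its Weyl group are the intersections of the $G$-orbits with a Cartan
subspace \cite[Proposition~2]{Gi}, that is, the orbits of $W$. Finite
linear groups with the same orbits coincide, so the Weyl group is $W$.
Conversely, for a polar group with a Coxeter Weyl group, the distances
between orbits are attained in a chamber, so the orbit map is a
submetry onto this chamber. This recovers \cite[Theorem~1]{Gi}.

A {\it Fan--Theobald--von Neumann system} $(\frv,\fra,\la)$ is a norm
preserving map $\la:\frv\to\fra$ of inner product spaces which
satisfies (\ref{supp}) with $C=\la(\frv)$. A system $(\fra,\fra,\mu)$
is a {\it reduced system} for it if $\mu\circ\la=\la$ and
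$\mu(\fra)\subseteq\la(\frv)$; see \cite{GJ}.

\begin{corollary}\label{ftvn}
Let $(\frv,\fra,\la)$ be a Fan--Theobald--von Neumann system such that
$\dim\frv<\infty$ and $\la(\frv)$ spans $\fra$. Then $\la(\frv)$ is a
Weyl chamber, and the system has a reduced system.
\end{corollary}
\begin{proof}
The set $\la(\frv)$ is a closed convex cone \cite[Section~4]{GJ}. The
Gram matrix argument of Lemma~\ref{cone} gives $\dim\fra<\infty$. By
the proof of Theorem~\ref{main}, this cone is a Weyl chamber. The
associated map $\mu$ defines a reduced system.
\end{proof}

We finish with two coverings which satisfy \SP{} but do not come from
groups.

\begin{example}\label{moreau}
Let $K\subseteq\frv$ be a closed convex cone such that both $K$ and its
polar cone $K^\circ$ contain a line. For instance, take
$K=\bbR\times K'\times\{0\}$ in $\bbR\times\bbR^m\times\bbR$, where
$K'$ is an arbitrary closed convex cone. By Moreau's theorem, each $v$
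is uniquely a sum $v_1+v_2$ of orthogonal vectors $v_1\in K$,
$v_2\in K^\circ$. Put $\la(v)=(|v_1|,|v_2|)\in(\bbR^+)^2$. Then
$$\scal uv\leq\scal{u_1}{v_1}+\scal{u_2}{v_2}\leq\scal{\la(u)}{\la(v)}.$$
We can write $v=|v_1|x_1+|v_2|x_2$ with orthonormal $x_1\in K$,
$x_2\in K^\circ$; if $v_i=0$, take $x_i$ on a line contained in the
corresponding cone. Equality holds above for
$u=c_1x_1+c_2x_2\in L_c$, so (\ref{supp}) is true. The fiber over
$(1,0)$ is the intersection of $K$ with the unit sphere, and it need
not be a manifold.
\end{example}

\begin{example}\label{glue}
The following gluing is the one behind the sphere-filling curves of
\cite{GM} and \cite{Su}. Let $W$ be a Coxeter group in $\fra$, let
$\al_+,\al_-$ be unit normals to two of its mirrors, and let
$\frv=\fra\oplus\bbR$. Put
$$\la_\pm(x,t)=\mu\Bigl(x-\scal{x}{\al_\pm}\al_\pm
+\sqrt{\scal{x}{\al_\pm}^2+t^2}\ \al_\pm\Bigr).$$
Each $\la_\pm$ is the quotient map of a circle of rotations onto a
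half-space, followed by $\mu$. So it is a norm preserving submetry. It
is even in $t$ and equals $\mu$ for $t=0$. Define $\la=\la_+$ for
$t\geq0$ and $\la=\la_-$ for $t\leq0$. Then $\la$ is $1$-Lipschitz. By
evenness, the distance from a point to a fiber of $\la_\pm$ is attained
in the closed half-space containing this point. Hence $\la$ is a
submetry, and its fibers satisfy \SP{}.

Now let $W$ be the symmetry group of a square, and choose $\al_+$ and
$\al_-$ in different $W$-orbits. Since $-1\in W$, the map $\la$ is even
on every Cartan subspace. But
$\la(0,1)=\mu(\al_+)\neq\mu(\al_-)=\la(0,-1)$. Therefore the point
$(0,1)$ lies in no Cartan subspace.
\end{example}

\begin{thebibliography}{99}
\bibitem{Fe} Federer H., {\it Curvature measures}, Trans. Amer. Math.
Soc. 93 (1959), 418--491.
\bibitem{GM} Gerlach H., von der Mosel H., {\it On sphere-filling
ropes}, Amer. Math. Monthly 118 (2011), 863--876.
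\bibitem{Gi} Gichev V., {\it Polar representations of compact groups
and convex hulls of their orbits}, Differential Geom. Appl. 28 (2010),
608--614; arXiv:0909.0379.
\bibitem{GJ} Gowda M.S., Jeong J., {\it Commutativity, majorization,
and reduction in Fan--Theobald--von Neumann systems},
arXiv:2209.14175.
\bibitem{KL} Kapovitch V., Lytchak A., {\it The structure of
submetries}, Geom. Topol. 26 (2022), 2649--2711; arXiv:2007.01325
(statements are numbered as in the arXiv version).
\bibitem{LT} Larotonda G., Tam T.-Y., {\it Eaton triples, polar
representations, and Lie triple systems}, arXiv:2611.10859.
\bibitem{LW} Lytchak A., Wilking B., {\it Smoothness of submetries},
arXiv:2411.15324.
\bibitem{MS} Manecke S., Sanyal R., {\it Inscribable fans I: Inscribed
cones and virtual polytopes}, arXiv:2012.07724.
\bibitem{Me} Mendes R.A.E., {\it A geometric take on Kostant's
Convexity Theorem}, Transformation Groups (2024); arXiv:2202.12966.
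\bibitem{Mu} M\"unzner H.F., {\it Isoparametrische Hyperfl\"achen in
Sph\"aren}, Math. Ann. 251 (1980), 57--71.
\bibitem{PT} Palais R., Terng C.-L., {\it Critical point theory and
submanifold geometry}, Lecture Notes in Math. 1353, Springer, 1988.
\bibitem{Su} Sukhorebska D., {\it Submetry onto one-dimensional
space}, arXiv:2604.20562.
\bibitem{VS} Vinberg E.B., Shvartsman O.V., {\it Discrete groups of
motions of spaces of constant curvature}, in: Geometry II,
Encyclopaedia Math. Sci. 29, Springer, 1993, 139--248.
\end{thebibliography}

\end{document}
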